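\documentclass[oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\lo}{\underline{\ell}}
\newcommand{\up}{\overline{\ell}}

\begin{document}

\title[Conjugacy classes and Knaster continua]{Large conjugacy classes in the homeomorphism groups of Knaster continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every Knaster continuum and every degree, how large a conjugacy class of homeomorphisms can be. The degree-one homeomorphisms fixing the endpoints form an open subgroup with a comeager conjugacy class, as Iyer proved for the universal Knaster continuum. In degree $q\neq1$ all conjugacy classes are meager. If $q$ or $1/q$ is an integer, each coset of degree $q$ has a dense class; otherwise all classes of degree $q$ are nowhere dense. We also show that there are no generic pairs.
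\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about a Polish group are whether it has a dense conjugacy class and whether it has a comeager one (see the survey \cite{gw}). For automorphism groups of countable structures both are decided by amalgamation properties \cite{kr}. For homeomorphism groups of continua only a few cases are understood. There is a comeager class in $\Homeo_+[0,1]$ by Hjorth \cite{hjorth}, for certain plane continua by Artigue and Cousillas \cite{ac}, and for the Cantor and Lelek fans by Malicki \cite{malicki}. The group of the pseudo-arc has a dense class by Bice and Malicki \cite{bm}, and dense diagonal classes by Po\'or and Solecki \cite{ps}. Our starting point is the following result.

\begin{thm}[Iyer \cite{iyer}]\label{thm_iyer}
The open subgroup of degree-one homeomorphisms of the universal Knaster continuum has a comeager conjugacy class.
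\end{thm}

This concerns one continuum, and one of the infinitely many cosets of that subgroup. We treat all Knaster continua and all cosets. A \emph{Knaster continuum} $K$ is an inverse limit of arcs with open bonding maps which is not itself an arc. It has one or two endpoints, and each of its homeomorphisms has a positive rational \emph{degree}, defined by D\k{e}bski \cite{debski}. Let $\Homeo^1(K)$ be the group of degree-one homeomorphisms that fix each endpoint. It is an open normal subgroup of $\Homeo(K)$ with abelian quotient, so its cosets are clopen and invariant under conjugation.

\begin{thm}\label{thm_main}
Let $K$ be a Knaster continuum, and let $X$ be a coset of $\Homeo^1(K)$ in $\Homeo(K)$, of degree $q$.
\begin{enumerate}
\item If $q=1$, then some conjugacy class is comeager in $X$.
\item If $q$ or $1/q$ is an integer greater than $1$, then some conjugacy class is dense in $X$, but every conjugacy class in $X$ is meager.
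\item In all other cases, every conjugacy class in $X$ is nowhere dense.
\end{enumerate}
The comeager class in (1) and the dense class in (2) can already be obtained by conjugating with elements of $\Homeo^1(K)$.
\end{thm}

In particular, $\Homeo(K)$ has exactly as many non-meager conjugacy classes as $K$ has endpoints. For the universal Knaster continuum all positive rationals occur as degrees, and the class of Theorem \ref{thm_iyer} is the only non-meager one. For the buckethandle the degrees are the integer powers of $2$, so each coset has a dense class and only one has a comeager class. Part (1) does not extend to tuples:

\begin{thm}\label{thm_pairs}
For every Knaster continuum $K$, all diagonal conjugacy classes in $\Homeo(K)^2$ are meager. In particular, $\Homeo^1(K)$ does not have ample generics.
\end{thm}

We work on the solenoid that doubly covers $K$, following Kwapisz \cite{kwapisz}. For the positive statements we use, as Iyer does, Rosendal's criterion and the density of maps defined at a finite stage of the inverse limit. Her quantitative estimates are replaced by an invariant monotone curve for the product of two such maps. This is a version of the common blow-up of semi-conjugate actions on the line.

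The negative statements in Theorem \ref{thm_main} come from a $p$-adic direction in the solenoid, which is contracted when $p$ divides the numerator of the degree. Orbits approaching an arc of $K$ from this direction arrive in a definite order, and arbitrarily small perturbations can prescribe that order. In case (3) we compare the order with Kwapisz's semi-conjugacy to an algebraic map. Theorem \ref{thm_pairs} adapts the idea behind Hodkinson's theorem that $\operatorname{Aut}(\Q,<)$ has no generic pair (see \cite{truss}, \cite{slutsky}).

Section \ref{sec_gen} contains the general tools, and Section \ref{sec_knaster} describes $\Homeo(K)$. Section \ref{sec_integer} produces the dense and comeager classes. Section \ref{sec_main} completes the proofs of Theorems \ref{thm_main} and \ref{thm_pairs}.

\section{Comeager orbits and invariant curves}\label{sec_gen}

Let a Polish group $G$ act continuously on a Polish space $X$. If the action is topologically transitive, then it has a dense orbit, and every orbit is meager or comeager. Given an open $V\ni1_G$, call a nonempty open $U\subseteq X$ \emph{$V$-homogeneous} if $V\cdot W_1\cap W_2\neq\emptyset$ for all nonempty open $W_1,W_2\subseteq U$.

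\begin{lem}[Rosendal, Effros]\label{lem_crit}
\leavevmode
\begin{enumerate}
\item Suppose that the action is topologically transitive and that, for every $V$, each nonempty open set contains a $V$-homogeneous set. Then there is a comeager orbit.
\item A point with non-meager orbit has a $V$-homogeneous neighborhood for every $V$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) see \cite[Proposition 3.2]{bymt}. For (2), let $G\cdot x$ be non-meager and take an open $V_0\ni1_G$ with $V_0V_0^{-1}\subseteq V$. The orbit lies in the interior of its closure, and $V_0\cdot x$ is relatively open in the orbit by Effros' theorem \cite{effros}. So $V_0\cdot x$ is dense in an open neighborhood of $x$, which is then $V$-homogeneous.
\end{proof}

Order $\R^2$ coordinatewise. A \emph{chain} is a totally ordered subset, and a \emph{curve} is a chain that meets every line $t_1+t_2=\text{const}$.

\begin{prop}\label{prop_curve}
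Let $\Pi$ be a group of maps $\gamma_1\times\gamma_2$ of $\R^2$, where $\gamma_1,\gamma_2$ are homeomorphisms of $\R$, both increasing or both decreasing. Suppose that $\Pi$ contains a nontrivial translation along the diagonal, and that the stabilizer of every nonempty bounded set is abelian. Then every nonempty invariant chain lies in an invariant curve.
\end{prop}

\begin{proof}
By Zorn's lemma, extend the chain to a maximal invariant chain $\Gamma$. It is closed, is unbounded in both directions, and stays within bounded distance of the diagonal. If it is not a curve, it therefore has two consecutive points $u<v$. Call $Q=\{z:u\le z\le v\}$ a \emph{gap}. The group $\Pi$ permutes the gaps, and each point of a gap is comparable with all points of $\Gamma$ and of the other gaps.

We find a chain $A\subseteq Q$, not contained in $\{u,v\}$, that is invariant under the stabilizer $\Pi_Q$. If all elements of $\Pi_Q$ are increasing, let $A$ be the union of the bottom and right sides of the (possibly degenerate) rectangle $Q$. Otherwise, a decreasing element of $\Pi_Q$ exchanges $u$ and $v$ and has a unique fixed point, which lies in $Q$. As $\Pi_Q$ is abelian, it fixes this point, and we let $A$ consist of it. In both cases $\Gamma\cup\Pi A$ is a larger invariant chain, a contradiction.
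\end{proof}

\section{Knaster continua and solenoids}\label{sec_knaster}

Fix a Knaster continuum $K$. We may take its bonding maps to be standard tent maps of prime degrees $p_1,p_2,\dots$ \cite{debski}. A prime is \emph{recurrent} if it occurs infinitely often in this sequence. After dropping finitely many terms, either $2$ is recurrent or all $p_n$ are odd. Put
\[N_n=p_1\cdots p_n,\quad C_n=\R/2N_n\Z,\quad \Sigma=\varprojlim C_n,\quad Z_n=\ker(\Sigma\to C_n),\]
with $N_0=1$. We regard $\R$ as a dense subgroup of the solenoid $\Sigma$. Its cosets, the \emph{leaves}, are the path components of $\Sigma$. The map $(t,z)\mapsto t+z$ is an open embedding of $(-N_n,N_n)\times Z_n$.

Identifying $x$ with $-x$ turns $C_n$ into $[0,N_n]$ and the bonding maps into tent maps. So $K=\Sigma/\pm$; let $\pi:\Sigma\to K$ be the quotient map. The group $\Sigma[2]=\{c:2c=0\}$ is trivial if $2$ is recurrent. Otherwise it is $\{0,e\}$, where $e=(N_n)_n\notin\R$. For $c\in\Sigma[2]$, let $c_n\in\{0,N_n\}$ represent its $n$th coordinate.

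Let $D\le\Q_{>0}$ be generated by the recurrent primes. The dual group of $\Sigma$ is $\bigcup_n\frac1{2N_n}\Z$, so for $q>0$ the map $t\mapsto qt$ extends to an automorphism of $\Sigma$ exactly when $q\in D$. For $q\in D$ and $c\in\Sigma[2]$, let $X_{q,c}$ be the set of maps
\begin{equation}\label{eq_form}
f(x)=qx+c+\phi(x),
\end{equation}
where $\phi:\Sigma\to\R$ is continuous and odd, and $t\mapsto qt+\phi(x+t)$ is strictly increasing for every $x$. These maps are continuous bijections, hence homeomorphisms, of $\Sigma$. Together they form a group $\cH$, and $f\mapsto(q,c)$ is a homomorphism onto $D\times\Sigma[2]$ with kernel $G:=X_{1,0}$.

Give $X_{q,c}$ the right-invariant metric $d(f,f')=\sup|\phi-\phi'|$, and write $\|g\|=d(g,1)$ for $g\in G$. Strict monotonicity is a $G_\delta$ condition on $\phi$, and the group operations are continuous by uniform continuity. So $\cH$, as the disjoint union of the $X_{q,c}$, is a Polish group. The following description is essentially due to Kwapisz \cite{kwapisz}; we include a proof.

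\begin{prop}\label{prop_lift}
Passing to the quotient by $\pm$ is an isomorphism of topological groups $\cH\to\Homeo(K)$.
\end{prop}

\begin{proof}
This is a continuous injective homomorphism of Polish groups. By the open mapping theorem it suffices to show that it is onto. Let $k\in\Homeo(K)$.

The points of $\pi(\Sigma[2])$ are the endpoints of $K$, that is, the points interior to no arc. So $k$ permutes them. Over their complement $\pi$ is a double covering, and $k\pi$ has two local lifts near each $x\notin\Sigma[2]$. Exactly one of them is increasing along the leaf at $x$, and it is then increasing on nearby leaf segments too. These lifts glue to a continuous map $f$. It extends continuously over $\Sigma[2]$, where $\pi$ is one-to-one. By uniqueness of the increasing lift, $f$ is odd and its inverse is the lift of $k^{-1}$. With $c=f(0)$ we get $f(t)=c+F(t)$ for $t\in\R$, where $F$ is an odd increasing homeomorphism of $\R$.

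The $C_0$-coordinate of $f-c$ is uniformly close to a map that factors through some $C_n$. Hence it is the sum of a character and a continuous real function $\phi$ with $\phi(0)=0$. Thus $F(t)=qt+\phi(t)$ for some $q$, necessarily positive, and $\phi$ is odd. The continuous map $f-c-\phi$ extends $t\mapsto qt$ to $\Sigma$. The same argument for $f^{-1}$ extends $t\mapsto t/q$. So $q\in D$ and $f\in X_{q,c}$.
\end{proof}

From now on we identify $\Homeo(K)$ with $\cH$. The number $q$ is D\k{e}bski's degree, $G=\Homeo^1(K)$, and the cosets in Theorem \ref{thm_main} are the sets $X_{q,c}$. All actions on these cosets are by conjugation.

Say that $f$ has \emph{level} $n$ if $\phi$ factors through $C_n$. Maps of finite level are closed under composition. They are dense in $X_{q,c}$: averaging $\phi$ over $Z_n$ preserves oddness and strict monotonicity, and the averages converge uniformly to $\phi$. (For this density see also \cite{efs}.)

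To handle both values of $c$ together, put
\[E_f=f\ \text{ if }c=0,\qquad E_f=f^2\ \text{ if }c=e.\]
Then $E_f\in X_{\lambda,0}$, where $\lambda=q$ or $\lambda=q^2$ respectively. It restricts to an odd increasing homeomorphism of $\R$.

\begin{lem}\label{lem_local}
Let $f\in X_{q,c}$ and $M>0$. The following holds for all large $n$. If $(u_z)_{z\in Z_n}$ is a locally constant family of increasing homeomorphisms of $[0,M]$, then
\[u(\pm(t+z))=\pm(u_z(t)+z)\qquad(t\in[0,M],\ z\in Z_n),\]
extended by the identity, is an element of $G$ of finite level. Moreover $E_{fu}=E_fu$ on $[-M,M]+Z_n$.
\end{lem}

\begin{proof}
The box $[-M,M]+Z_n$ is embedded once $N_n>M$, which gives the first claim. If $c=e$, then $f[-M,M]\subseteq e+\R$ is disjoint from $[-M,M]$. So for large $n$ the box is disjoint from its image under $f$, and $fufu=f^2u$ on it.
\end{proof}

\section{The conjugacy action in integer degree}\label{sec_integer}

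\subsection{Amalgamation}
Let $a\in D$ be a positive integer. A map $f\in X_{a,c}$ of level $n$ descends to $C_n$, and lifts from there to the homeomorphism
\[F(t)=at+c_n+\phi(t)\]
of $\R$. With $\tau(t)=\tau_n(t)=t+2N_n$ and $\rho(t)=-t$, we have
\begin{equation}\label{eq_rel}
F\tau=\tau^aF,\qquad F\rho=\tau^{c_n/N_n}\rho F,\qquad \rho\tau=\tau^{-1}\rho .
\end{equation}
Given $f_1,f_2\in X_{a,c}$ of level $n$, let $\Pi$ be the group generated by $\bF=F_1\times F_2$ and by $\tau,\rho$ acting diagonally on $\R^2$.

\begin{lem}\label{lem_amalg}
Every nonempty $\Pi$-invariant chain lies in a $\Pi$-invariant curve. If $\Gamma$ is such a curve and $W_i$ is a neighborhood of $f_i$, then there is $g\in G$ with
\[gW_1g^{-1}\cap W_2\ne\emptyset\quad\text{and}\quad\|g\|\le\sup\{|t_1-t_2|:(t_1,t_2)\in\Gamma\}.\]
\end{lem}

\begin{proof}
By \eqref{eq_rel}, the increasing union $\bigcup_{k\ge0}\bF^{-k}\langle\tau\rangle\bF^k$ is a normal subgroup of $\Pi$ with abelian quotient. Its nontrivial elements have no bounded orbits. So stabilizers of nonempty bounded sets are abelian, and Proposition \ref{prop_curve} gives the first claim.

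Parametrize $\Gamma$ as $(h_1(s),h_2(s))$ with $h_1(s)+h_2(s)=2s$. The $h_i$ are nondecreasing, hence continuous, and they commute with $\tau$ and $\rho$. So $h_i(s)=s+\psi_i(s)$ with $\psi_i$ odd and $2N_n$-periodic. The map $F_3=\frac12(F_1h_1+F_2h_2)$ is strictly increasing and equals $as+c_n+\phi_3(s)$, where $\phi_3=\frac12(\phi_1h_1+\phi_2h_2)$ is odd and $2N_n$-periodic. It therefore comes from some $f_3\in X_{a,c}$ of level $n$.

Invariance of $\Gamma$ gives $h_iF_3=F_ih_i$, that is,
\[\phi_3+\psi_i\circ F_3=a\psi_i+\phi_i\circ h_i.\]
This is an identity of functions on $C_n$. So, with $h_i(x)=x+\psi_i(x)$ regarded as a map of $\Sigma$, we have $h_if_3=f_ih_i$. For $0<\eta<1$ the map $g_i(x)=x+(1-\eta)\psi_i(x)$ lies in $G$, and
\[d(g_if_3g_i^{-1},f_i)=d(g_if_3,f_ig_i)\to0\quad\text{as }\eta\to0.\]
Take $g=g_2g_1^{-1}$ with $\eta$ small. Then $\|g\|=d(g_2,g_1)\le\sup|h_2-h_1|$.
\end{proof}

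\begin{prop}\label{prop_trans}
For every positive integer $a\in D$, the action of $G$ on $X_{a,c}$ is topologically transitive.
\end{prop}

\begin{proof}
Given nonempty open sets $W_1,W_2$, choose $f_i\in W_i$ of a common level $n$. The $\phi_i$ are odd and $2N_n$-periodic, so they vanish on $N_n\Z$. Hence the chain $\Gamma_0=\{(t,t):t\in N_n\Z\}$ satisfies $\bF\Gamma_0\subseteq\Gamma_0$. The increasing union $\bigcup_{k\ge0}\bF^{-k}\Gamma_0$ is a chain, and it is $\Pi$-invariant by \eqref{eq_rel}. Apply Lemma \ref{lem_amalg}.
\end{proof}

\subsection{Degree one}
In degree one the curve can be kept close to the diagonal.

\begin{prop}\label{prop_one}
For each $c\in\Sigma[2]$, the action of $G$ on $X_{1,c}$ has a comeager orbit.
\end{prop}

\begin{proof}
Let $U\subseteq X_{1,c}$ be nonempty and open, let $\epsilon>0$, and put $V=\{g:\|g\|<4\epsilon\}$. By Lemma \ref{lem_crit} and Proposition \ref{prop_trans}, it suffices to find a $V$-homogeneous $U'\subseteq U$.

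Choose $f\in U$ of some level $m$, with lift $F$, and let $E=E_f|_\R$. Then $E$ is $F$ or $\tau_m^{-1}F^2$, and it commutes with $F$, $\tau_m$ and $\rho$. The map $F$ induces a homeomorphism $\bar F$ of $[0,N_m]=\R/\langle\tau_m,\rho\rangle$, increasing if $c=0$ and decreasing if $c=e$. Every such homeomorphism arises in this way, and $E|_{[0,N_m]}$ is $\bar F$ or $\bar F^2$ respectively. Let $t_*=N_m$ in the first case, and let $t_*$ be the fixed point of $\bar F$ in the second.

Changing $\bar F$ slightly on $[0,t_*]$, we can turn $E|_{[0,t_*]}$ into any nearby homeomorphism. So assume that it has finitely many fixed points, and that $E(t)-t$ changes sign at those in $(0,t_*)$. By the symmetries of $E$, the set $\Fix(E)\subseteq\R$ is then discrete, and $E(t)-t$ changes sign at all of its points.

Call a nonempty finite set \emph{short} if it lies strictly between $t$ and $E(t)$ for some $t$. Let $S_0$ consist of one short set in each component of $(0,t_*)\setminus\Fix(E)$, and let $S=\langle\tau_m,\rho\rangle S_0$. Put $S'=S$ if $c=0$, and $S'=S\sqcup F(S)$ if $c=e$. Then $S'$ meets each component of $\R\setminus\Fix(E)$ in a short set. Taking the short sets dense enough in fundamental domains of $E$, and then $k_0$ large, we arrange that
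\[\Omega=\bigcup_{|k|\le k_0}E^k(S')\]
meets every open interval of length $\epsilon$.

Let $f'\in X_{1,c}$ have level $n\ge m$. Let $F'(t)=t+c_n+\phi'(t)$ be its lift, and let $E'=E_{f'}|_\R$. Define $\theta:S'\to\R$ to be the identity on $S$ and, when $c=e$, by
\[\theta\bigl(s+N_n+\phi(s)\bigr)=F'(s)\qquad(s\in S).\]
The points $s+N_n+\phi(s)$ run through $F(S)$, because $N_n-N_m\in2N_m\Z$ in this case. Note that $|\theta(x)-x|\le d(f,f')$.

As $f'\to f$, each power of $E'$ converges uniformly on $\R$ to the same power of $E$. Since $S'$ and $E$ are periodic, $f$ has an open neighborhood $U'\subseteq U$, independent of $n$, such that for all $f'\in U'$ as above:
\begin{enumerate}
\item[(a)] $|E'^k\theta(x)-E^k(x)|<\epsilon$ for $x\in S'$ and $|k|\le k_0$;
\item[(b)] if $x_1<\dots<x_r$ are the points of $S'$ in one component of $\R\setminus\Fix(E)$, then $\theta(x_1)<\dots<\theta(x_r)<E'^{\pm1}\theta(x_1)$, with the sign for which $E^{\pm1}(x_1)>x_1$;
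\item[(c)] if $x<x'$ are points of $S'$ in different components, then $\theta(x)<\theta(x')$ and $E'$ has a fixed point between them.
\end{enumerate}
By (b) and (c), the points $E'^k\theta(x)$, for $k\in\Z$ and $x\in S'$, are ordered exactly as the points $E^k(x)$.

Now let $W_1,W_2\subseteq U'$ be nonempty and open. Choose $f_i\in W_i$ of a common level $n\ge m$, with associated maps $E_i,\theta_i$. We have just seen that
\[\Gamma_0=\{(E_1^k\theta_1(x),E_2^k\theta_2(x)):k\in\Z,\ x\in S'\}\]
is a chain. Every element of $\Pi$ has the form $(E_1\times E_2)^k\bF^j\gamma$ with $\gamma\in\langle\tau_n,\rho\rangle$, where $j=0$ if $c=0$ and $j\in\{0,1\}$ if $c=e$. Such a $\gamma$ preserves $S$. So $\Gamma_0$ is the $\Pi$-orbit of $\{(s,s):s\in S\}$, and it lies in an invariant curve $\Gamma$.

By (a), for each $w\in\Omega$ the curve contains a point with both coordinates within $\epsilon$ of $w$. A point $(t_1,t_2)$ with $|t_1-t_2|>3\epsilon$ is incomparable with one of these. So $|t_1-t_2|\le3\epsilon$ on $\Gamma$, and Lemma \ref{lem_amalg} shows that $U'$ is $V$-homogeneous.
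\end{proof}

\section{The main theorems}\label{sec_main}

\subsection{The $p$-adic direction}
Until the end of Section \ref{sec_nonint}, fix $q\in D$ and a prime $p$ dividing the numerator of $q$. Since $p$ is recurrent, the Sylow $p$-subgroup of $Z_0\cong\varprojlim\Z/N_n\Z$ is a copy of $\Z_p$. So
\[Y=\bigcup_kp^{-k}\Z_p\subseteq\Sigma\]
is a copy of $\Q_p$, on which $D$ acts by multiplication. Give $Y$ its $p$-adic absolute value and topology. By a \emph{ball} we mean one centered at $0$, unless stated otherwise. The group $Y_n=Y\cap Z_n$ is the Sylow $p$-subgroup of $Z_n$, so it is a ball and a direct factor of $Z_n$. As $Y/Y_n$ is infinite for every $n$, the set $Y\setminus\{0\}$ is dense in $\Sigma$.

Let $\cH_0=\bigcup_rX_{r,0}$, a subgroup of index at most two in $\cH$. It acts continuously on $P=\R\times Y$: the element $g(x)=rx+\psi(x)$ acts by
\[g(t,y)=(rt+\psi(t+y),\,ry).\]
This map is odd and strictly increasing in $t$. On $\R\times\{0\}$ it agrees with $g|_\R$.

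For $f\in X_{q,c}$, the map $E_f$ multiplies $y$ by $\lambda$, and $|\lambda|_p<1$. For $\xi\in P$, let $\lo_f(\xi)$ and $\up_f(\xi)$ be the lower and upper limits, in $[-\infty,\infty]$, of the real coordinate of $E_f^k(\xi)$ as $k\to+\infty$. Both are $E_f$-invariant and nondecreasing in $t$. Since the $Y$-coordinate of the orbit tends to $0$,
\begin{equation}\label{eq_equiv}
\lo_{gfg^{-1}}(g\xi)=g(\lo_f(\xi)),\qquad\up_{gfg^{-1}}(g\xi)=g(\up_f(\xi))\qquad(g\in\cH_0).
\end{equation}
A fixed point $v\in\R$ of $E_f$ is \emph{repelling} if $E_f(t)-t$ has the sign of $t-v$ for real $t$ near $v$.

\subsection{Stability and perturbation}

\begin{lem}\label{lem_robust}
Let $f\in X_{q,c}$.
\begin{enumerate}
\item If $s\in\R$ and $E_f(s)>s$, there is a ball $B$ such that $E_{f'}$ maps $(s,\infty)\times B$ into itself for all $f'$ near $f$.
\item Let $v$ be a repelling fixed point of $E_f$. If $\lo_f>v$ on a compact set $A\subseteq P$, then $\lo_{f'}>v$ on $A$ for all $f'$ near $f$. The same holds for the inequality $\up_f<v$.
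\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from continuity and monotonicity in $t$. For (2), given $\xi\in A$, choose $s\in(v,\lo_f(\xi))$ with $E_f(s)>s$, and take $B$ from (1). Some iterate $E_f^k(\xi)$ lies in the open set $(s,\infty)\times B$. So $\lo_{f'}(\xi')\ge s$ for all $(f',\xi')$ near $(f,\xi)$, and compactness finishes the proof. The other inequality is symmetric.
\end{proof}

Call $\Delta\subseteq Y\setminus\{0\}$ \emph{admissible} if it is compact and open and meets each orbit of $y\mapsto\lambda y$ at most once. For example, $B\setminus\lambda B$ is admissible for each ball $B$. Also, two nonzero points in different orbits lie in an admissible union of two disjoint small balls centered at them.

\begin{lem}\label{lem_steer}
Let $f\in X_{q,c}$ have finite level, and let $v>0$ be a fixed point of $E_f$. Let $J\subseteq(0,\infty)$ be a compact interval whose points converge to $v$ under iteration of $E_f$. Then there is a ball $B$ with the following property. For every admissible $\Delta\subseteq B$ and every locally constant $b:\Delta\to J$, each neighborhood of $f$ contains a nonempty open set $W$ such that
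\begin{equation}\label{eq_steer}
\up_{f'}(b(y)-1,y)<v<\lo_{f'}(b(y)+1,y)\qquad(f'\in W,\ y\in\Delta).
\end{equation}
\end{lem}

\begin{proof}
Let $E=E_f|_\R$ and $M>\max(J\cup\{v\})$. The $E$-orbits of points of $J$ are monotone, so they stay in $[0,M]$. Take $n$ so large that Lemma \ref{lem_local} applies and $E_f$ has level $n$, and put $B=Y_n$. Then $E_f(t,y)=(E(t),\lambda y)$ on $\R\times B$.

Let $\Delta$ and $b$ be given, and let $I\subseteq(0,M)$ be a small open interval around $v$. Choose $k_0$ with $E^k(J)\subseteq I$ for $k\ge k_0$, and a ball $B'\subseteq B$ missing $\lambda^k\Delta$ for $0\le k\le k_0$. For $y\in\Delta$, let $k(y)>k_0$ be the first time at which $y^*:=\lambda^{k(y)}y$ lies in $B'$. By admissibility, $y\mapsto y^*$ is a homeomorphism of $\Delta$ onto a clopen subset of $B'\setminus\lambda B'$. So there is a locally constant family $(u_y)_{y\in B}$ of increasing homeomorphisms supported in $I$ such that:
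\begin{itemize}
\item $u_{y^*}$ sends $E^{k(y)}(b(y))$ to $v$, for each $y\in\Delta$;
\item $u_y=u_0$ for $y\in\lambda B'$, and $v$ is a repelling fixed point of $Eu_0$;
\item all other $u_y$ are the identity.
\end{itemize}
Extend the family to $Z_n$ using the projection onto $Y_n$. Let $u$ be given by Lemma \ref{lem_local}, and put $f'=fu$. Then $f'$ is as close to $f$ as we wish if $I$ is small.

After $k(y)+1$ steps, $E_{f'}$ carries $(b(y),y)$ into $\{v\}\times\lambda B'$. By strict monotonicity, it carries $(b(y)\pm1,y)$ to points on either side of $v$. On $[0,M]\times\lambda B'$ we have $E_{f'}(t,y)=(Eu_0(t),\lambda y)$, and $v$ is repelling for $Eu_0$. So \eqref{eq_steer} holds for $f'$. By Lemma \ref{lem_robust} it holds on a neighborhood of $f'$.
\end{proof}

\subsection{Integer degrees greater than one}

\begin{prop}\label{prop_meager}
If $q\in D$ is an integer greater than $1$, then every $G$-orbit in $X_{q,c}$ is meager.
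\end{prop}

\begin{proof}
Let $U$ be the open set of $f\in X_{q,c}$ with $E_f(1)>1$ and $E_f(t)<t$ on $[2,6]$. It is nonempty, by Lemma \ref{lem_local} applied to $x\mapsto qx+c$. Let $V=\{g:\|g\|<1\}$. We show that no $U'\subseteq U$ is $V$-homogeneous. This suffices: a non-meager orbit would be comeager by Proposition \ref{prop_trans}, so it would meet $U$, contradicting Lemma \ref{lem_crit}(2).

Let $U'\subseteq U$ be nonempty and open, and take $f\in U'$ of finite level. All points of $J=[2,6]$ converge under $E_f$ to one fixed point $v\in(1,2)$. Let $B$ be given by Lemma \ref{lem_steer}, and take nonzero $y_1,y_2\in B$ in different $\lambda$-orbits. Apply the lemma with $b(y_1)=2$, $b(y_2)=6$, and then with these values exchanged. We get nonempty open sets $W_1,W_2\subseteq U'$ such that, for $f_i\in W_i$,
\[\up_{f_1}(5,y_2)<v<\lo_{f_1}(3,y_1),\qquad\up_{f_2}(5,y_1)<v<\lo_{f_2}(3,y_2).\]
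Suppose that $f_2=gf_1g^{-1}$ with $g\in V$. Then $g(4,y_i)\in[3,5]\times\{y_i\}$. By \eqref{eq_equiv} and monotonicity,
\[g(v)<\lo_{f_2}(g(4,y_1))\le\up_{f_2}(5,y_1)<v.\]
The same argument with $y_2$ gives $g(v)>v$, a contradiction.
\end{proof}

\subsection{The remaining degrees}\label{sec_nonint}
Assume now that $q<1$, still with $p$ dividing its numerator. Then $\lambda<1$. The denominator of $q$ supplies a second recurrent prime $p'$, and this implies that
\begin{equation}\label{eq_indep}
Y\cap\R=\{0\}.
\end{equation}
Indeed, if $t\in Y\cap\R$, then some $p^kt$ lies in $Z_0\cap\R=2\Z$ and has trivial $\Z_{p'}$-component. In particular $(t,y)\mapsto t+y$ is injective on $P$.

For $f\in X_{q,c}$, write $E_f(x)=\lambda x+\chi(x)$ and put
\[\psi_f=-\sum_{k\ge1}\lambda^{k-1}\chi\circ E_f^{-k},\qquad H_f(t,y)=t+\psi_f(t+y).\]
(The map $x\mapsto x+\psi_f(x)$ is the semi-conjugacy of \cite{kwapisz}.) If $t_{-k}$ is the real coordinate of $E_f^{-k}(\xi)$, then $H_f(\xi)=\lim_k\lambda^kt_{-k}$. So $H_f(\xi)$ is continuous in $(f,\xi)$, odd in $\xi$ and nondecreasing in $t$. Moreover,
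\[H_f\circ E_f=\lambda H_f,\qquad H_{gfg^{-1}}\circ g=rH_f\quad(g\in X_{r,0}).\]
Let $\alpha>0$ satisfy $|\lambda|_p^\alpha=\lambda$. The function $\sigma_f(t,y)=H_f(t,y)/|y|_p^\alpha$, defined for $y\neq0$, is $E_f$-invariant. For $s\in\R$ put
\[\mu_f(s)=\sup\{\sigma_f(\xi):\up_f(\xi)<s\},\qquad\nu_f(s)=\inf\{\sigma_f(\xi):\lo_f(\xi)>s\}.\]
Both are nondecreasing in $s$. For $g\in X_{r,0}$ and $\kappa=r/|r|_p^\alpha$, equation \eqref{eq_equiv} gives
\begin{equation}\label{eq_scale}
\mu_{gfg^{-1}}(g(s))=\kappa\,\mu_f(s),\qquad\nu_{gfg^{-1}}(g(s))=\kappa\,\nu_f(s).
\end{equation}

\begin{prop}\label{prop_nd}
Every nonempty open $U\subseteq X_{q,c}$ contains nonempty open sets $W_1,W_2$ such that no element of $W_1$ is $\cH_0$-conjugate to an element of $W_2$.
\end{prop}

\begin{proof}
Shrinking $U$, assume that $|\psi_f|\le C$ for all $f\in U$. The first step will bound the factor $\kappa$ in \eqref{eq_scale}.

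\smallskip
\textbf{Step 1.} \emph{There are a nonempty open $U_0\subseteq U$ and numbers $s>0$, $L>1$ such that $E_f(s)>s$ and $L^{-1}\le\mu_f(0)\le L$ for all $f\in U_0$.}

By Lemma \ref{lem_local}, there is $f\in U$ of finite level for which $0$ is a repelling fixed point of $E=E_f|_\R$. Take a ball $B$ with $E_f(t,y)=(E(t),\lambda y)$ on $\R\times B$. For each $y\in Y$ there is a unique $t_y$ such that $E_f^k(t_y,y)\in\{0\}\times B$ for all large $k$. We have $t_{-y}=-t_y$, and $\up_f(t,y)<0$ for $t<t_y$. Fix $\delta>0$ such that $fu\in U$ whenever $u\in G$ and $\|u\|\le4\delta$.

We claim that $H_f(t_y+\delta,y)>0$ for some $y\ne0$. Otherwise
\[H_f(t_y,y)\le H_f(t_y+\delta,y)\le0\]
for all $y\neq0$, and oddness forces equality throughout. With $h(x)=x+\psi_f(x)$, the compact set
\[A=\{h(x):x\in\Sigma,\ h(x)=h(x+\delta)\}\]
then contains $Y\setminus\{0\}$, so $A=\Sigma$. But $h$ preserves each leaf and is nondecreasing on $\R$, so $A\cap\R$ is countable. This proves the claim.

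Fix such a $y$, and put $\xi=(t_y+\delta,y)$, $x=t_y+y$ and $I=x+[-2\delta,2\delta]$. Choose $k_0$ with $2C\lambda^{k_0}<H_f(\xi)$. By \eqref{eq_indep}, the leaves through $y$ and $-y$ differ from each other, from $\R$ and $c+\R$, and from the leaves $q^ky+kc+\R$ containing $f^k(x)$ for $k\ne0$. Since $\lambda<1$, the forward $E_f$-orbit of $(t_y-\delta,y)$ has bounded real coordinate. So the forward $f$-orbit of $x-\delta$ accumulates only in $\R\cup(c+\R)$. Hence $I$ and $-I$ are disjoint from each other and from the compact set
\[\overline{\{f^k(x-\delta):k\ge1\}}\ \cup\ \{f^{-k}(x+\delta):1\le k\le2k_0\}\ \cup\ [-1,1]\ \cup\ f[-1,1].\]
For large $n$ the same is true of the embedded boxes $\pm(I+Z_n)$. Take $u\in G$ supported in these boxes, with $\|u\|\le4\delta$ and $u(x+\delta)=x-\delta$, and put $f'=fu\in U$. Then:
\begin{itemize}
\item $E_{f'}=E_f$ on $[-1,1]$, so $0$ is still repelling;
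\item $E_{f'}^k(\xi)=E_f^k(t_y-\delta,y)$ for $k\ge1$, so $\up_{f'}(\xi)<0$;
\item $E_{f'}^{-k_0}(\xi)=E_f^{-k_0}(\xi)$, so $H_{f'}(\xi)\ge H_f(\xi)-2C\lambda^{k_0}>0$.
\end{itemize}
By Lemma \ref{lem_robust}(2) and the continuity of $H$, the value $\mu(0)$ is bounded below by a positive constant on a neighborhood of $f'$.

For the upper bound, choose $s>0$ with $E_{f'}(s)>s$. Lemma \ref{lem_robust}(1) gives a ball $B_1$ such that $(s,\infty)\times B_1$ is forward invariant for all maps near $f'$. For such a map, every point with nonzero $Y$-coordinate has a forward or backward iterate in $\R\times(B_1\setminus\lambda B_1)$. If $\up<0$ at the point, this iterate has real coordinate at most $s$. So $\mu(0)$ is at most $s+C$ divided by the minimum of $|\cdot|_p^\alpha$ on $B_1\setminus\lambda B_1$. This completes Step 1.

\smallskip
\textbf{Step 2.} Take $f\in U_0$ of finite level. As $E_f(s)>s$ and $\lambda<1$, the map $E_f|_\R$ has a largest fixed point $v>0$, which attracts all larger points. Fix $M>\max(v,C+1)$ and put $m_\pm=M\pm(C+1)>0$. Let $B$ be the ball of Lemma \ref{lem_steer} for $J=\{M\}$. Choose, in this order, a nonzero $y_1\in B$, a ball $B_2\subseteq B$ of radius $R=\max_{B_2}|\cdot|_p$, and a nonzero $y_2\in B$ outside the $\lambda$-orbit of $y_1$, so that
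\begin{equation}\label{eq_choice}
L^2\frac{m_+}{|y_1|_p^\alpha}<\frac{m_-}{R^\alpha},\qquad L^{-2}\frac{m_-}{|y_2|_p^\alpha}>\frac{m_+}{\lambda R^\alpha}.
\end{equation}

Apply Lemma \ref{lem_steer} to an admissible set containing $y_1$ and $y_2$, obtaining $W_1\subseteq U_0$. For $f_1\in W_1$, the points $(M+1,y_1)$ and $(M-1,y_2)$ show that
\[\nu_{f_1}(v)\le\frac{m_+}{|y_1|_p^\alpha},\qquad\mu_{f_1}(v)\ge\frac{m_-}{|y_2|_p^\alpha}.\]
Apply it again to $\Delta=B_2\setminus\lambda B_2$, obtaining $W_2\subseteq U_0$, and let $f_2\in W_2$. Every point with nonzero $Y$-coordinate has an iterate $(t,y)$ with $y\in\Delta$, and there $\lambda R^\alpha<|y|_p^\alpha\le R^\alpha$. By \eqref{eq_steer}, $\lo_{f_2}>v$ at this point forces $t>M-1$, and $\up_{f_2}<v$ forces $t<M+1$. Therefore
\[\nu_{f_2}(v)\ge\frac{m_-}{R^\alpha},\qquad\mu_{f_2}(v)\le\frac{m_+}{\lambda R^\alpha}.\]

Suppose that $f_2=gf_1g^{-1}$ with $g\in\cH_0$. Since $g(0)=0$, Step 1 and \eqref{eq_scale} give $L^{-2}\le\kappa\le L^2$. Then \eqref{eq_scale} and \eqref{eq_choice} give
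\[\nu_{f_2}(g(v))<\nu_{f_2}(v)\quad\text{and}\quad\mu_{f_2}(g(v))>\mu_{f_2}(v).\]
By monotonicity $g(v)<v$ and $g(v)>v$, a contradiction.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (1) is Proposition \ref{prop_one}. Inversion is an equivariant homeomorphism $X_{q,c}\to X_{1/q,c}$, so we may replace $q$ by $1/q$ in the other parts.

For (2), take $q>1$. Proposition \ref{prop_trans} gives a dense $G$-orbit. Since $G$ has countable index, each conjugacy class is a countable union of $G$-orbits, and so is meager by Proposition \ref{prop_meager}.

For (3), take $q<1$. Its numerator exceeds $1$, so by Proposition \ref{prop_nd} every $\cH_0$-orbit is nowhere dense. A conjugacy class is a union of at most two such orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pairs}]
Suppose that some diagonal class is non-meager. Its projections are non-meager conjugacy classes, so both have degree one. As $G$ has countable index, some pair $(f_1,f_2)$ in the class has a non-meager $G$-orbit.

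By Lemma \ref{lem_local}, the invariant closed set $\{f:E_f=1\}$ is nowhere dense. So $E_{f_1}\neq1$, and $E_{f_1}$ has no fixed point in some interval $J=[t_0-\epsilon,t_0+\epsilon]\subseteq(0,\infty)$. Let $V=\{g:\|g\|<\epsilon\}$. By Lemma \ref{lem_crit}(2), the pair has a $V$-homogeneous neighborhood $U$, and we may assume that this condition on $J$ holds throughout $U$. By linear interpolation of finite-level maps, replace $(f_1,f_2)$ by a pair in $U$ for which the maps $E_i=E_{f_i}|_\R$ are piecewise linear.

Let $v\ge0$ be the largest common fixed point of $E_1,E_2$ below $J$. The infimum of the $\langle E_1,E_2\rangle$-orbit of $\max J$ is a common fixed point, so it equals $v$. For some $i\in\{1,2\}$ and $\varepsilon=\pm1$, the map $E_i^\varepsilon$ has slope less than $1$ just to the right of $v$; let $j$ be the other index. Thus there is a word $w$ in $E_1^{\pm1},E_2^{\pm1}$ such that $E_i^\varepsilon(t)<t$ on $(v,\max w(J)]$.

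Take $\eta>0$ so small that $v+\eta$ lies below $J$ and all its successive images under the letters of $w$. By Lemma \ref{lem_local}, on a large interval $[0,M]$ we may replace $E_1,E_2$ by $E_1u_1,E_2u_2$, for any increasing homeomorphisms $u_1,u_2$ supported in $[v,v+\eta]$. This does not change $w|_J$, and for small $\eta$ the pair stays in $U$.

Fix $v'>v$ so close to $v$ that $v'$, $E_1^{-1}(v')$ and $E_2^{-1}(v')$ lie in $(v,v+\eta)$. Choose $u_i$ so that $v'$ is a fixed point of $(E_iu_i)^\varepsilon$ attracting $w(J)$. Choose $u_j$ in two ways, once with $E_ju_j(v')>v'$ and once with $E_ju_j(v')<v'$. For large $k$, let $w'$ be the word $E_i^{\varepsilon k}w$. The first perturbed pair then satisfies $E_jw'>w'$ on $J$, and the second satisfies $E_jw'<w'$ on $J$.

These two conditions define nonempty open subsets $W_1,W_2$ of $U$. Suppose that $g\in V$ conjugates a pair in $W_1$ to a pair in $W_2$. The inequality $E_jw'>w'$ at $t_0$ for the first pair becomes the same inequality at $g(t_0)\in J$ for the second. This is impossible, so $U$ is not $V$-homogeneous, a contradiction.
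\end{proof}

\end{document}
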